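\documentclass[10pt,pre,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\begin{document}

\title{Spin-Glass Order, Universal Fixed Distribution, and Exact Exponent Relation\\ for All Spins s on d=3 Hierarchical Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite-temperature spin-glass phase is proved for the $\pm J$ Ising model on the $d=3$ hierarchical lattice with rescaling factor $b=3$. The proof covers all spins $1/2\le s\le\infty$ and all antiferromagnetic bond concentrations $0.39\le p\le0.61$, below a temperature independent of $s$. For $p$ near $1/2$, and for Gaussian bonds, the rescaled renormalized coupling is shown to converge exponentially fast to a single fixed distribution, the same for all $s$ and all sufficiently low temperatures. The runaway exponent $y_R$ therefore exists and is exactly universal, with $0.18<y_R<0.46$. The Lyapunov exponent is derived as $\lambda=(d-1-y_R)\ln b$, which connects the published numerical values $y_R=0.24$ and $\lambda=1.93$. Order and convergence are also proved for symmetric $\pm J$ bonds on all $b=2$ diamond lattices with $d\ge3$, where the existence of the phase was an open problem even for $s=1/2$.
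\end{abstract}
\maketitle

\section{Introduction: Spin-s Spin Glasses on Hierarchical Lattices}

Much of the present picture of short-range spin glasses was first obtained from the Migdal-Kadanoff recursion \cite{Migdal,Kadanoff}, which is exact on hierarchical lattices \cite{BerkerOstlund}. In the spin-glass phase, the renormalized couplings grow as a power $y_R$ of the length scale \cite{SouthernYoung,BrayMoore,Demirtas} and vary chaotically from one scale to the next \cite{McKay,Ilker}. Artun and Berker \cite{Artun} followed these flows numerically for the spin-$s$ $\pm J$ model with $d=b=3$. For every $s$, up to the continuum limit, they found a spin-glass phase for $0.37<p<0.63$, with runaway exponent $y_R=0.24$ and Lyapunov exponent $\lambda=1.93$.

Proofs have been limited to $s=1/2$ and to bond distributions with a density. Collet and Eckmann \cite{Collet} established spin-glass order on $b=2$ diamond lattices with a very large number of branches. The strongest result to date is that of Pei \cite{Pei}. It gives order and geometric growth of the coupling at low temperature for four or more branches ($d\ge3$) and any bounded density. With computer assistance, it also covers Gaussian bonds close to the transition temperature, including three branches. The $\pm J$ model is listed there as open. Discreteness is a real obstacle: Okuyama and Ohzeki have shown that $\pm J$ order can be absent at dimensions arbitrarily close to 3 (see the account in Ref.~\cite{Pei}). To our knowledge, the existence of the runaway exponent and of the limiting distribution has not been proved in $d=3$ for any spin or bond distribution.

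In this paper, we construct the fixed distribution of the spin-glass phase (Theorem 1) and prove finite-temperature order for all $s$, including $\pm J$ bonds (Theorem 2). We then prove that the finite-temperature flows of all spins converge to this one distribution (Theorem 3), and express $\lambda$ in terms of $y_R$ (Theorem 4). No computer calculation is used.

The Hamiltonian is
\begin{equation}
-\beta\mathcal H=\beta\sum_{\langle ij\rangle}J_{ij}\sigma_i\sigma_j ,
\end{equation}
where $\sigma_i=s_i/s$ takes the $2s+1$ values $-1,-1+1/s,\dots,1$ with equal weights. For $s=\infty$, it is uniform on $[-1,1]$. The bonds are independent and identically distributed, with $\E|J|<\infty$. In the $\pm J$ model, $J_{ij}=-1$ with probability $p$ and $+1$ otherwise. Thermal averages are written $\langle\cdot\rangle$ and quenched averages $\E$.

A level-0 cell is one bond. A level-$(n+1)$ cell consists of $b$ bundles in series, each made of $m=b^{d-1}$ level-$n$ cells in parallel. The system is a level-$n$ cell with free end vertices $A,B$. A junction between two bundles of a level-$j$ cell is called a vertex of level $j$ and has $2m^j$ bonds. Throughout, $b\ge2$ and $m\ge b^2$ are integers, so that $d\ge3$. The lattice of Ref.~\cite{Artun} is $(b,m)=(3,9)$.

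\section{Method: Reduction of All Spins s to One Strong-Coupling Recursion}

\subsection{Corner coupling}

Let $e^{E_n(x,y)}$ be the partition function of a level-$n$ cell with end spins $x,y\in[-1,1]$, the single-spin weights being normalized to 1. It is an average of exponentials that are affine in each end spin, so $E_n$ is convex in each argument. By spin reversal, at the four corners $x,y=\pm1$,
\begin{equation}
E_n(x,y)=\text{const}+K_nxy .
\end{equation}
We follow this corner coupling $K_n$. For $s=1/2$ it is the usual renormalized coupling. The other entries of the transfer matrix are controlled by the following bound.

\textbf{Lemma 1.} \emph{Let $F$ on $[-1,1]^r$ be convex and $\Xi$-Lipschitz in each variable. For every $s$, the average $Z$ of $e^F$ over $r$ spins satisfies}
\begin{equation}
0\le \max_{\{\pm1\}^r}F-\ln Z\le r\eta,\qquad \eta=1+\ln[3(1+\Xi)] .\label{entropy}
\end{equation}

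\emph{Proof.} By convexity, $F$ is largest at a corner. For every $s$ and $0<u\le1$, the interval $[1-u,1]$ has weight at least $u/3$. Restrict each spin to within $u=1/(1+\Xi)$ of the best corner. $\square$

Apply this to the $b-1$ junctions of a level-$(n+1)$ cell, with the end spins at a corner. Let $S_a$ be the sum of the $m$ corner couplings in bundle $a$. Up to a common constant, the corner maximum is $\sum_a|S_a|$ if $xy=\prod_a\sgn S_a$, and is smaller by $2\min_a|S_a|$ otherwise. Hence $K_{n+1}$ differs by at most $(b-1)\eta/2$ from
\begin{equation}
\Phi=\Big(\prod_{a=1}^b\sgn S_a\Big)\min_a|S_a| .\label{Phi}
\end{equation}
This is the familiar zero-temperature recursion of $s=1/2$. We write $\Phi$ also for the induced map on distributions.

For $\Xi$ we may take the largest value of $\beta\sum|J|$ over the bonds of a junction. At a vertex of level $j$, this sum exceeds $\beta^2(2m)^j$ with probability at most $2^{1-j}\E|J|/\beta$. Also, $\Phi$ is $m$-Lipschitz in the maximum norm of its inputs. Thus, for every $N$, there is $C_N$ independent of $s$, $n$, and $\beta\ge1$ such that
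\begin{equation}
\Pp\big\{|K_{n+N}-\Phi^N[K_n]|>C_N(1+n+\ln\beta)\big\}\le C_N2^{-n}/\beta .\label{block}
\end{equation}
Here $\Phi^N[K_n]$ is evaluated on the $(bm)^N$ independent level-$n$ subcells. The error grows linearly in $n$, whereas the couplings will be shown to grow exponentially.

\subsection{Decay of the ferromagnetic bias}

The next bound combines the gauge transformation \cite{Nishimori} with the information-percolation inequality \cite{Abbe,Polyanskiy}, which has a short proof on these lattices.

\textbf{Lemma 2.} \emph{For $\pm J$ bonds, let $I_0=(1-2p)^2$ and $I_{n+1}=[1-(1-I_n)^m]^b$. Let $X$ be $K_n$, $\Phi^n[J]$, or $\langle\sigma_A\sigma_B\rangle$. For all $s$ and $\beta$, the total variation distance between the laws of $X$ and $-X$ is at most $\sqrt{I_n}$.}

\emph{Proof.} Take independent fair signs $\tau_i$ and set $J'_{ij}=\tau_i\tau_jJ_{ij}$. Then $X(J')=\tau_A\tau_BX(J)$. With $t=\E(\tau_A\tau_B|J')$, every odd function $|f|\le1$ has $\E f(X(J))=\E[t f(X(J'))]\le\sqrt{\E t^2}$. For two pieces in series, $t=t_1t_2$ with independent factors. For two pieces in parallel, $t=(t_1+t_2)/(1+t_1t_2)$. There the moduli $|t_i|$ are independent and, given them, the signs agree with probability $(1+|t_1t_2|)/2$. Therefore
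\[
\E(1-t^2)=\E\frac{(1-t_1^2)(1-t_2^2)}{1-t_1^2t_2^2}\ge\E(1-t_1^2)\,\E(1-t_2^2).
\]
By induction, $\E t^2\le I_n$. $\square$

Since $I_{n+1}\le(mI_n)^b$, the bias decays exponentially when $p$ is near $1/2$. For $(b,m)=(3,9)$, this holds uniformly on $0.39\le p\le0.61$, where $I_0\le0.0484$. Indeed, the recursion takes $0.0484$ below $0.0468$. The ratio $I_{n+1}/I_n$ is increasing on $(0,0.0484]$, because $d\ln I_{n+1}/d\ln I_n\ge3(1-I_n)^8>1$.

\section{Results: Fixed Distribution of the Strong-Coupling Recursion}

We describe a symmetric law by $G(x)=2\Pp(X>x)$, which equals $\Pp(|X|>x)$ for $x\ge0$. If $S$ is the sum of $m$ copies of $X$, then $\Phi G=G_S^b$ on $x\ge0$. The map commutes with dilations. In the supremum norm, $\|\Phi G-\Phi H\|\le bm\|G-H\|$. Shapes are compared by $\dist(G,H)=\inf_{c>0}\|G-H(\cdot/c)\|$, which obeys the triangle inequality.

Let $\cC$ be the class of symmetric laws with $G(0)=1$ and with $G$ both convex and log-concave on $[0,\infty)$. It contains the centered Gaussian and uniform laws. With $g=-G'$ and $\ell=1/g(0)$, its members satisfy, for $x\geq 0$,
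\begin{equation}
G/\ell\le g\le1/\ell,\qquad 1-x/\ell\le G(x)\le e^{-x/\ell}.\label{class}
\end{equation}
Let $\cC_1$ be the subclass with $\ell=1$.

\textbf{Theorem 1.} \emph{(a) There is exactly one pair $G_*\in\cC_1$, $\Lambda>0$ with $\Phi G_*=G_*(\cdot/\Lambda)$. It has $\Lambda\equiv b^{y_R}>1$, and $\dist(\Phi^nG,G_*)\to0$ uniformly over $G\in\cC$.}

\emph{(b) The symmetric $\pm1$ law converges to $G_*$ in the same sense if $(b,m)=(3,9)$, or if $b=2$ and $m\ge4$.}

\emph{(c) For $(b,m)=(3,9)$, one has $1.49\le\Lambda^2\le2.7$, so that $0.18<y_R<0.46$.}

\subsection{Invariant class}

We use three classical facts about sums of independent variables. They hold on the line, and also on the lattices of even or odd integers.

(i) A sum of symmetric unimodal variables is symmetric unimodal. Such laws are the mixtures of centered uniform laws.

(ii) If $R$ is symmetric unimodal, $\Pp(|x+R|\le t)$ is nonincreasing in $|x|$. Hence replacing symmetric unimodal summands by others of stochastically larger modulus makes the modulus of the sum stochastically larger \cite{Birnbaum}. This ordering is also used in Ref.~\cite{Pei}.

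(iii) If $\Pp(X>x)$ and $\Pp(Y>x)$ are log-concave, so is $T(x)=\Pp(X+Y>x)$ \cite{Barlow}.

The following argument for (iii) covers both settings. Put $\psi(x)=\Pp(Y>t-x)$. Then $T(t+\delta)/T(t)$ is the mean of the nondecreasing function $\psi(x-\delta)/\psi(x)$ under the law of $X$ weighted by $\psi$. With $r(x)=\Pp(X>x)/\Pp(X>z)$, the weighted odds of $X>z$ are $[\psi(z)+\int_z^\infty r\,d\psi]/\int_{-\infty}^z(r-1)\,d\psi$. By log-concavity these odds increase when $X$ is replaced by $X+\delta$. Thus $T(t+\delta)/T(t)\le T(t)/T(t-\delta)$.

A member of $\cC$ is concave on $x\le0$ and differentiable at 0, so it is log-concave on the whole line. By (i) and (iii), $G_S\in\cC$, and hence $\Phi G\in\cC$. By Eq.~(\ref{class}), $\cC_1$ is compact, and $\ell$ and the moments are continuous on $\cC$. The paths $G((1-\theta)x)e^{-\theta x}$, $0\le\theta\le1$, show that $\cC_1$ is connected.

Log-concavity gives $G_S(x/b)^b\ge G_S(x)$. So $\Phi$ multiplies the variance by at least $m/b^2\ge1$, with equality only if $G_S$ is exponential. In that case $X$ would have characteristic function $(1+ct^2)^{-1/m}$. For $m\ge4$ this is not square integrable, contradicting the bounded density of $X$. By compactness, the variance factor is uniformly larger than 1. Hence $\ell(\Phi^nG)/\ell(G)$ grows at least exponentially, uniformly on $\cC$.

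Let $\hat\Phi$ be $\Phi$ followed by rescaling to $\ell=1$, and set $\Omega=\bigcap_n\hat\Phi^n\cC_1$. This set is nonempty, compact, and connected. It attracts $\cC_1$ uniformly, and $\hat\Phi\Omega=\Omega$.

Every $H\in\Omega$ is positive everywhere. Indeed, if its law were supported in $[-z,z]$, its $n$th preimage would be supported in $[-zm^{-n},zm^{-n}]$. The variance of $H$ would then be at most $z^2m^{-n}$ for every $n$. Since $H=G_S^b$ for some $G\in\cC$, its density $bG_S^{b-1}g_S$ is therefore continuous and strictly decreasing on $x>0$. Convolution with centered uniform laws preserves strict decrease. Thus the density $f_R$ of a sum of $m-1$ copies is also strictly decreasing on $x>0$.

\subsection{Contraction}

The central estimate allows arbitrary symmetric perturbations, including discrete ones. This is what will admit $\pm J$ bonds and the errors in Eq.~(\ref{block}).

\textbf{Lemma 3.} \emph{There are $N$, $\epsilon_0>0$, and $C$ with the following property. If $H\in\Omega$ and $G$ is any symmetric law with $\epsilon=\|G-H\|\le\epsilon_0$, then for some $|a|\le C\epsilon$,}
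\begin{equation}
\|\Phi^NG-(\Phi^NH)(e^{-a}\,\cdot)\|\le\epsilon/2 .
\end{equation}

\emph{Proof.} Let $H_n=\Phi^nH$ have scale $\ell_n$, and put $g_n=-H_n'$ and $h_n(x)=xg_n(x)$. Let $R_n^0$ be a sum of $m-1$ variables of law $H_n$, and let $H_{S,n}$ describe a sum of $m$. Define
\[
w_n^0(t)=bH_{S,n}(|t|)^{b-1},\qquad \cB_n^0u(t)=w_n^0(t)\,\E u(t-R_n^0).
\]
The linearization of $\Phi$ at $H_n$ is $\cL_n=m\cB_n^0$. We have
\begin{equation}
\cB_n^0g_n=g_{n+1},\qquad \cL_nh_n=h_{n+1},\qquad w_n^0(t)H_{S,n}(|t|)\le b\,\ell_{n+1}g_{n+1}(t).\label{ids}
\end{equation}
The second relation follows from $\E(X_1|S)=S/m$, and the third from Eq.~(\ref{class}) applied to $S$.

\emph{Step 1: the linearized flow contracts modulo dilations.} Rescale so that $\ell_n=1$. On odd functions, $\cL_n$ acts on $(0,\infty)$ with the strictly positive kernel
\[
k(t,x)=mw_n^0(t)[f_R(t-x)-f_R(t+x)] .
\]
By Eq.~(\ref{ids}), $P(t,dx)=k(t,x)h_n(x)\,dx/h_{n+1}(t)$ is a Markov kernel. Further,
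\[
\int_0^\infty k(t,x)\,dx=mw_n^0(t)\,\Pp(|R_n^0|\le t)\le mw_n^0(t)\min(1,t)\le\tfrac12+C_0h_{n+1}(t).
\]
The last step uses Eq.~(\ref{ids}) and the fact that $mw_n^0>1/2$ implies $H_{S,n}>1/(2mb)$. With $V_n=1/h_n$, this reads $PV_n\le V_{n+1}/2+C_0$.

Since $h_{n+1}(t)\le\min(t/\ell_{n+1},2e^{-t/2\ell_{n+1}})$, the set $V_{n+1}\le8C_0$ lies in a fixed compact subinterval of $(0,\infty)$. Also $h_n(x)\ge xH_n(x)$, and $k(t,x)H_n(x)$ is positive and jointly continuous in $t$, $x$, and $H_n\in\Omega$. So on that set $P(t,dx)\ge\alpha\mathbf 1_{[1,2]}(x)\,dx$, with $\alpha>0$ uniform over $\Omega$.

We now follow the proof of Harris' theorem in Ref.~\cite{Hairer}. With $\gamma=\alpha/2C_0$, set
\[
[v]_n=\inf_c\sup_x\frac{|v(x)-c|}{1+\gamma V_n(x)}=\sup_{x,x'}\frac{|v(x)-v(x')|}{2+\gamma V_n(x)+\gamma V_n(x')} .
\]
Let $|v|\le1+\gamma V_n$ and $z=V_{n+1}(t)+V_{n+1}(t')$. If $z\ge8C_0$, the bound on $PV_n$ gives $|Pv(t)-Pv(t')|\le2+3\gamma z/4$. If $z<8C_0$, removing the common part of the two kernels gives the bound $2-\alpha+\gamma z/2$. Hence $[Pv]_{n+1}\le\vartheta[v]_n$ with a uniform $\vartheta<1$. The seminorm is unaffected by rescaling $x$, and $1/4\le\|h_n\|\le2$. Taking $v=u/h_0$, we obtain for bounded odd $u$
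\begin{equation}
\|\cL_{N-1}\cdots\cL_0u-ah_N\|\le C_1\vartheta^N\|u\|\label{linear}
\end{equation}
for some $a$. Here $C_1$ is independent of $N$, and $a=O(\|u\|)$ at fixed $N$.

\emph{Step 2: the nonlinear flow.} Let $u_n=\Phi^nG-H_n$, which is odd outside a countable set. Replacing the $m$ summands one at a time gives the exact identity
\[
u_{n+1}(t)=w_n(t)\sum_{j=0}^{m-1}\E u_n(t-R_{n,j}).
\]
Here $R_{n,j}$ is the sum of $j$ variables of law $H_n$ and $m-1-j$ of law $\Phi^nG$. The factor $w_n\ge0$ is the difference quotient of the $b$th power. Call the $j=0$ term $\cB_nu_n$ and the remaining terms $\cS_nu_n$.

Fix $N$ and let $\epsilon\to0$. All limits below are uniform in $H\in\Omega$. We have $\|w_n-w_n^0\|=O(\epsilon)$. By tightness, variables of laws $\Phi^nG$ and $H_n$ can be coupled so that their difference tends to zero in probability. In operator norm on bounded functions, it follows that
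\begin{equation}
\cS_n-(m-1)\cB_n^0\to0,\qquad(\cB_{n+1}-\cB_{n+1}^0)\cB_n^0\to0,\qquad\cB_{n+1}^0(\cB_n-\cB_n^0)\to0 .\label{limits}
\end{equation}
The first limit holds because each term of $\cS_n$ contains a convolution with the density $g_n/2$. This density has bounded variation, so its translates are continuous in $L^1$. The second holds because $\cB_n^0$ maps the unit ball to uniformly Lipschitz functions. For the third, move the inner convolution onto $x\mapsto f_{R_{n+1}^0}(t-x)w_n^0(x)$, whose $L^1$ norm and variation are bounded uniformly in $t$. This use of products is borrowed from collectively compact approximation theory \cite{Anselone}.

Expand $u_N=(\cB_{N-1}+\cS_{N-1})\cdots(\cB_0+\cS_0)u_0$. In a product containing an $\cS$, Eq.~(\ref{limits}) allows us to replace that factor, and then its neighbors one after another, by their unperturbed versions. Only $\cB_{N-1}\cdots\cB_0$ remains. This operator is positive, so its norm is attained on the constant function 1. Since $\cB_01\to\cB_0^01$, the norm tends to $\theta_N=\|\cB^0_{N-1}\cdots\cB_0^01\|$. Therefore
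\begin{equation}
\|u_N-\cL_{N-1}\cdots\cL_0u_0\|\le(2\theta_N+o(1))\,\epsilon .\label{nonlinear}
\end{equation}
As in Step 1, Eq.~(\ref{ids}) gives $\cB_n^01=w_n^0\le\frac12+2b^2\ell_{n+1}g_{n+1}$. Iterating,
\[
\theta_N\le2^{-N}+2b^2\sum_{j=1}^N2^{1-j}\ell_j/\ell_N .
\]
This tends to zero uniformly as $N\to\infty$, because the scales grow exponentially.

Finally, $H_N(e^{-a}x)=H_N(x)+ah_N(x)+o(a)$ uniformly, since $g_N$ is uniformly Lipschitz and $h_N$ decays uniformly. Choose $N$ with $C_1\vartheta^N+2\theta_N\le1/4$, and then $\epsilon_0$ small. Equations (\ref{linear}) and (\ref{nonlinear}) give the lemma. $\square$

\emph{Proof of Theorem 1(a).} Since $\Omega$ is compact and connected, there is $r$ such that any two of its points are joined within $\Omega$ by at most $r$ steps of size at most $\epsilon_0$. Given $G,H\in\Omega$, join preimages under $\hat\Phi^{jN}$ in this way, and apply Lemma 3 to each step $j$ times. Then $\dist(G,H)\le r\epsilon_02^{-j}$ for every $j$. So $\Omega$ is a single point $G_*$. It is fixed, it attracts $\cC_1$ uniformly, and the growth of the variance gives $\Lambda>1$. $\square$

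\subsection{Bounds on the growth factor}

\textbf{Lemma 4.} \emph{Let $X$ be symmetric with $\E X^2=1$ and $\E X^4\le\kappa$. If $(b,m)=(3,9)$ and $\kappa=6$, then $\E(\Phi X)^2\ge1.49$. If $b=2$, $m\ge4$, and $\kappa=15/2$, then $\E(\Phi X)^2\ge1.03$.}

\emph{Proof.} H\"older's inequality applied to $\int_0^\infty2xG_Se^{-x^2/\kappa}dx=\kappa(1-\E e^{-S^2/\kappa})$ gives
\begin{equation}
\E(\Phi X)^2=\int_0^\infty2xG_S^b\,dx\ge\kappa\Big(\frac b{b-1}\Big)^{b-1}\big(1-\E e^{-S^2/\kappa}\big)^b .\label{holder}
\end{equation}
Here $\E e^{-S^2/\kappa}=\E\varphi(t)^m$, where $\varphi$ is the characteristic function of $X$ and $t$ is a centered Gaussian of variance $2/\kappa$.

The function $\chi(y)=\frac12\prod_{j\ge1}(1-y/4\pi^2j^2)_+^2$ is convex and nonincreasing. It equals $(1-\cos\sqrt y)/y$ for $y\le4\pi^2$ and vanishes beyond. Jensen's inequality under the weight $X^2$ gives $1-\varphi(t)\ge t^2\E[X^2\chi(t^2X^2)]\ge t^2\chi(\kappa t^2)$. Together with $\varphi\ge1-t^2/2$, this yields
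\[
|\varphi(t)|\le1-(1-\cos\sqrt\kappa\,t)/\kappa\qquad\text{for }t^2\le4-4/\kappa .
\]
The excluded values of $t$ lie beyond $\sqrt{10}$ standard deviations and have probability below $0.002$. So $\E e^{-S^2/\kappa}\le\E e^{-M^2}+0.002$, where $M$ is a sum of $m$ independent steps, equal to $\pm1$ with probability $1/2\kappa$ each and to 0 otherwise. This bound decreases with $m$.

For $m=9$, $\kappa=6$, the multinomial formula gives $\Pp(M=0)<0.3484$ and $\Pp(|M|=1)<0.4515$. Bounding the other values of $e^{-M^2}$ by $e^{-4}$ gives $\E e^{-M^2}<0.5182$. For $m=4$, $\kappa=15/2$, the two probabilities are $30595/15^4$ and $17888/15^4$, and $\E e^{-M^2}<0.7352$. Equation (\ref{holder}) now gives $13.5(0.4798)^3>1.49$ and $15(0.2628)^2>1.03$. $\square$

\emph{Proof of Theorem 1(c).} A log-concave $G$ crosses the exponential of the same variance at most once, from above. Hence $\E X^4\le6(\E X^2)^2$ on $\cC$, and Lemma 4 gives $\Lambda^2\ge1.49$. On the other hand, $G_S$ is a mixture of the functions $(1-x/v)_+$. Jensen's inequality gives $\int2xG_S^3\,dx\le\E v^2/10=0.3\,\E S^2$, so $\Lambda^2\le2.7$. $\square$

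\subsection{Flow of the $\pm J$ distribution}

\emph{Proof of Theorem 1(b).} The iterates live on the odd integers if $m$ is odd, and on the even integers if $m$ is even. Consider $G$ at the points $j=j_0,j_0+2,\dots$ between the atoms, with $j_0=0$ in the odd case and $j_0=-1$ in the even case.

We claim that this sequence remains convex and log-concave. For the sum, this follows from facts (i) and (iii). For the power $G_S^b$, only the even case at $j=1$ needs a check, because $G(-1)=2-G(1)$. With $x=G_S(1)$ and $y=G_S(3)$, the two conditions are $2(1-x)\ge x-y$ and $x^2\ge(2-x)y$. They are inherited by $x^b,y^b$, since
\[
2(1-x^b)\ge bx^{b-1}(x-y)\ge x^b-y^b,\qquad(2-x)^b\ge2-x^b .
\]

Next compare $G$ with the law proportional to $r^{|x|}$ on the same lattice and with the same variance $\nu$. The logarithm of the ratio of the two tails is concave for $j\ge j_0$. Their difference vanishes at $j=0$ in the odd case and takes opposite values at $j=\pm1$ in the even case. As the variances agree, on $j\ge0$ the difference can change sign only from $+$ to $-$. So $\E X^4$ is at most its value for the geometric law:
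\[
\E X^4\le6\nu^2-2\nu-3\quad\text{(odd)},\qquad\E X^4\le6\nu^2+4\nu\quad\text{(even)}.
\]

For odd $m$, Lemma 4 applies at every step and $\nu\to\infty$. For $b=2$ and even $m$, it applies once $\nu\ge8/3$, and this happens after two steps. By fact (ii), it suffices to check $m=4$. The first iterate has weights $(1,24,78,24,1)/128$ on $-4,-2,\dots,4$. Its fourfold convolution has $G_S(1)>0.693$, $G_S(3)>0.242$, and $G_S(5)>0.053$. So the second iterate has
\[
\nu>4(0.693^2+3\cdot0.242^2+5\cdot0.053^2)>8/3 .
\]

Thus $\nu\to\infty$ in all cases. With $q=1-G(j_0+2)/G(j_0)$, convexity and log-concavity give $1-kq\le G(j_0+2k)/G(j_0)\le(1-q)^k$. Hence $q\to0$ and $G(j_0)\to1$. In units of $2/q$, every limit point of the iterates belongs to $\cC_1$, and is approached uniformly because it is continuous. Uniform attraction in part (a), and the Lipschitz bound on $\Phi$, complete the proof. $\square$

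\section{Results: Finite-Temperature Spin-Glass Phase for All Spins s}

Let $Q_X(\Delta)=\sup_x\Pp(x\le X<x+\Delta)$, and let $\mathcal N$ be the number of vertices.

\textbf{Theorem 2.} \emph{Suppose one of the following holds:}

\emph{(a) $(b,m)=(3,9)$, and the bonds are $\pm J$ with $0.39\le p\le0.61$;}

\emph{(b) $b=2$, $m\ge4$, and the bonds are $\pm J$ with $p$ sufficiently close to $1/2$;}

\emph{(c) $m\ge b^2$, and the bond law has no atoms.}

\emph{Then there is $\beta_0$, independent of $s$, such that for all $\beta\ge\beta_0$ and $1/2\le s\le\infty$,}
\begin{equation}
Q_{K_n}(b^{yn})\to0\quad\text{\emph{exponentially in $n$, for every }}y<y_R,\label{spread}
\end{equation}
\begin{equation}
\E\langle\sigma_A\sigma_B\rangle^2\to1,\qquad\liminf_{n\to\infty}\ \mathcal N^{-2}\sum_{i,j}\E\langle\sigma_i\sigma_j\rangle^2>0 .\label{order}
\end{equation}
\emph{In cases (a) and (b), and in case (c) for symmetric bonds, $\E\langle\sigma_A\sigma_B\rangle\to0$.}

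The last assertion follows from Lemma 2 or from symmetry. It shows that the end spins lock with a random relative sign, as is characteristic of spin-glass order.

\subsection{Spreading at fixed resolution}

\textbf{Lemma 5.} \emph{Let $1<\Lambda'<\Lambda$. For every sufficiently large $N$ there is $k_0$ such that, for any law, any $\Delta>0$, and any integer $k\ge k_0$, the inequality $Q_X(\Delta)<1/k$ implies $Q_{\Phi^NX}(\Delta)\le\Lambda'^{-N}/k$.}

\emph{Proof.} For sums, we use the chain method of Littlewood-Offord theory \cite{Kleitman,Leader,Juskevicius}. We then extend it to the signed minimum in Eq.~(\ref{Phi}).

Call a finite set with gaps at least $\Delta$ a chain. Suppose a law is a mixture of uniform laws on chains, of random cardinality $L$. Put $W=LU$, with $U$ independent and uniform on $[-1/2,1/2]$. Then any $j$ half-open intervals of length $\Delta$ carry probability at most
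\begin{equation}
\E\min(1,j/L)=\Pp(|W|\le j/2).\label{chain}
\end{equation}
Initially we can take $L=k$. Indeed, for $0<v<1$, the quantiles of $X$ at levels $(v+i)/k$, $0\le i<k$, form a chain, and we average over $v$.

\emph{Sums.} An $i\times j$ grid splits into nested hooks of $i+j-1,i+j-3,\dots,|i-j|+1$ points, each monotone in both coordinates. Along a hook, the sums of the elements of two chains again form a chain. Let $Z_L$ be uniform on $L$ centered points of unit spacing, so that $W$ has the law of $Z_L+U$. The same hooks show that the cardinality $L_S$ for the sum of $m$ variables obeys $Z_{L_S}=Z_{L_1}+\dots+Z_{L_m}$ in law. Hence $W_S$ can be coupled to lie within $(m-1)/2$ of $W_1+\dots+W_m$. Counting hooks also gives
\begin{equation}
\E(1/L_S)\le\E[1/\max(L_1,L_2)].\label{hooks}
\end{equation}

\emph{Signed minimum.} Given $b$ chains, order all their points by modulus, breaking ties by a fixed rule. For a tuple $(x_1,\dots,x_b)$, let $x_a$ be its earliest coordinate. Group together the tuples that share $a$ and all the other coordinates. Within a group, $x_a$ runs over an initial segment of its chain in this order, and the output is $\pm x_a$ with a fixed sign. The outputs therefore form a chain, of cardinality $L'$. Now $\E\min(1,j/L')$ is the probability that $x_a$ is among the first $j$ points of its chain. This is at most the probability that some coordinate is among the first $j$ points of its own chain. Thus
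\begin{equation}
\Pp(|W'|>j/2)\ge\Pp(|W_S|>j/2)^b .\label{minchain}
\end{equation}
Between consecutive integers $j$, the left side is linear and the right side convex. So the inequality holds for all real $j\ge0$.

\emph{Iteration.} By fact (ii), the variable $|W|$ after $n$ steps stochastically dominates $(|\Phi^n(kU)|-c_n)_+$, where $c_0=0$ and $c_{n+1}=m(c_n+1)$. Let $\ell_n=\ell(\Phi^nU)$ and $z=2k\ell_n$. Equations (\ref{class}) and (\ref{chain}) give $\Pp(L\le j)\le\min(1,j/z)+2c_n/z$. Take one more step, using Eq.~(\ref{hooks}) and Eq.~(\ref{minchain}) at $j=1$:
\[
Q_{\Phi^{n+1}X}(\Delta)\le b\sum_{j\ge1}\frac{\Pp(L\le j)^2}{j(j+1)}\le b\Big(\frac4z+\frac{8c_n^2}{z^2}\Big).
\]
For large $k$ this is at most $5b/(2k\ell_n)$. By Theorem 1, $\ell_{n+1}/\ell_n\to\Lambda$, which proves the lemma. $\square$

\subsection{Initial conditions}

To start the iteration of Lemma 5, we need the largest atom of $\Phi^nJ$ to be small at $N$ consecutive levels $n$. In case (c), there are no atoms. In case (b), this follows from Theorem 1(b) and continuity in $p$ at those finitely many levels.

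For case (a), let $Y_n$ be the $n$th iterate of the symmetric $\pm1$ law, and let $X$ be any symmetric law on the odd integers. We claim that any $j$ values of $|\Phi^nX|$ carry probability at most $\Pp(|Y_n|<2j)$. This is trivial for $n=0$.

Assume it for $n$. Decompose the law of $\Phi^nX$ into uniform laws on the superlevel sets of its probabilities. These are chains of even cardinality with $\Delta=2$, and $2Z_L$ is the symmetric decreasing rearrangement of the law. By assumption, $|2Z_L|$ stochastically dominates $|Y_n|$. By Eq.~(\ref{chain}), the hook construction, and fact (ii), any $j$ values of $|S|$ carry at most the probability that a sum of nine copies of $Y_n$ has modulus below $2j$. The minimum can fall in a set only if one of the three independent $|S_a|$ does. This gives the claim for $n+1$.

By Lemma 2, $\Phi^nJ$ is within $\sqrt{I_n}$ of a symmetric law on the odd integers. The largest atom of $\Phi^{n+r}J$ is therefore at most $\Pp(|Y_r|=1)+27^r\sqrt{I_n}$. Letting $n\to\infty$ and then $r\to\infty$ shows that it tends to zero, uniformly on $0.39\le p\le0.61$.

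\subsection{Growth of the coupling and long-range order}

\emph{Proof of Theorem 2.} Take $1<\Lambda_1<\Lambda'<\Lambda$. Choose $N$ in Lemma 5 so that $(\Lambda_1^N+2)\Lambda'^{-N}\le1/4$ and $\Lambda_1^N\ge N+1$. Suppose that, for some $k\ge k_0$,
\begin{equation}
Q_{K_n}(\Delta)<1/k,\qquad\Delta\ge2C_N(1+n+\ln\beta),\qquad C_N2^{-n}/\beta<1/(4k).\label{induct}
\end{equation}
An interval of length $\Lambda_1^N\Delta$, enlarged by the error in Eq.~(\ref{block}), is covered by at most $\Lambda_1^N+2$ intervals of length $\Delta$. So Lemma 5 shows that Eq.~(\ref{induct}) holds again with $(n,\Delta,k)$ replaced by $(n+N,\Lambda_1^N\Delta,2k)$.

Choose $N$ consecutive levels at which the atoms of $\Phi^nJ$ are below $1/(2k_0)$. At these levels $Q_{\Phi^nJ}(2\Delta_0)<1/(2k_0)$ for some $\Delta_0>0$. Equation (\ref{block}), applied from level 0, then gives Eq.~(\ref{induct}) with $\Delta=\beta\Delta_0$ and $k=k_0$, for all $\beta$ above a value $\beta_0$ independent of $s$. This proves Eq.~(\ref{spread}) when $b^y<\Lambda_1$. For any larger $\Lambda_1<\Lambda$, what we have just proved supplies Eq.~(\ref{induct}) at all sufficiently large $n$, at the same $\beta$. So Eq.~(\ref{spread}) holds for every $y<y_R$.

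For two vertices $u,v$, sum over all other spins and let $K_{uv}$ be the resulting corner coupling. By convexity, the logarithm of their joint weight is at most $\text{const}+K_{uv}\sigma_u\sigma_v$, with equality at the corners. Lemma 1 then gives $\langle\exp(|K_{uv}|-K_{uv}\sigma_u\sigma_v)\rangle\le e^{2\eta}$. By Jensen's inequality,
\begin{equation}
D_{uv}\equiv1-|\langle\sigma_u\sigma_v\rangle|\le2\eta/|K_{uv}| .
\end{equation}
Let $u,v$ be the ends of a level-$j$ cell, each with at most $2m^{j+2}$ bonds. Then $\eta=O(j)$, except with probability exponentially small in $j$. Moreover, $K_{uv}$ is $K_j$ plus an independent contribution from the rest of the lattice. By Eq.~(\ref{spread}), $\E D_{uv}$ is exponentially small in $j$, uniformly in $n$. The case $j=n$ gives the first part of Eq.~(\ref{order}).

For the second part we use an ancestor chain, as in Refs.~\cite{Collet,Pei}. The inequality $xy+yz-xz\le1$ on $[-1,1]^3$ gives $D_{uw}\le D_{uv}+D_{vw}$. A vertex of level $j$ is joined to one of level $j+1$ (or to $A$, if $j=n$) by at most $b-1$ steps, each between the ends of a level-$(j-1)$ cell. Summing over levels, there is $k$ independent of $n$ such that $\E D_{uv}\le1/2$ for all $u,v$ of level at least $k$. These vertices form a fraction of order $(bm)^{-k}$ of the lattice. $\square$

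\section{Results: Universal Scaling, Runaway Exponent and Lyapunov Exponent}

\textbf{Theorem 3.} \emph{Let the bond law belong to $\cC$, with any $m\ge b^2$. Alternatively, let it be $\pm J$ with $p$ sufficiently close to $1/2$, with $(b,m)=(3,9)$ or with $b=2$, $m\ge4$. There is $\beta_0$, independent of $s$, such that for all $\beta\ge\beta_0$ and $1/2\le s\le\infty$ there is an amplitude $0<\xi<\infty$ with}
\begin{equation}
\sup_x\big|\,2\,\Pp(K_n>\xi\,b^{y_Rn}x)-G_*(x)\big|\to0\quad\text{\emph{exponentially in }}n .\label{scaling}
\end{equation}

The spin, the temperature, and the bond law thus affect only the amplitude $\xi$.

\emph{Proof.} Let $G_n$ describe the symmetrized law of $K_n$, and set $\delta_n=\|G_n-G_*(\cdot/\xi_n)\|$ for scales $\xi_n$ to be chosen. Take $N,\epsilon_0,C$ from Lemma 3, decreasing $\epsilon_0$ so that $e^{C\epsilon_0}\le\Lambda^{N/2}$. Suppose $\delta_n\le\epsilon_0$. Symmetrize the inputs by Lemma 2, apply Lemma 3, and then apply Eq.~(\ref{block}). Since $G_*$ is 1-Lipschitz, there is $\xi_{n+N}$ with $|\ln(\xi_{n+N}/\Lambda^N\xi_n)|\le C\delta_n$ and
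\begin{equation}
\delta_{n+N}\le\frac{\delta_n}2+\frac{C_N(1+n+\ln\beta)}{\xi_{n+N}}+\frac{C_N2^{-n}}\beta+(bm)^N\sqrt{I_n} .\label{delta}
\end{equation}
For symmetric bonds, the last term is absent.

By Theorem 1, choose $n_0$ so that the $n_0$th iterate of the symmetric bond law is within $\epsilon_0/4$ of a dilation of $G_*$. For large $\beta$ and $p$ near $1/2$, Eq.~(\ref{block}) gives $\delta_{n_0}\le\epsilon_0$ for every $s$, with $\xi_{n_0}$ a fixed multiple of $\beta$. As long as $\delta_n\le\epsilon_0$, the scale grows by at least $\Lambda^{N/2}$ per block. The error terms in Eq.~(\ref{delta}) then decay exponentially. Their sum is below $\epsilon_0/2$ at every block if $\beta$ is large enough and $p$ close enough to $1/2$.

The induction therefore continues indefinitely, and $\delta_n$ decays exponentially. Hence $\xi_n/\Lambda^n$ converges exponentially to a positive limit $\xi$. Intermediate levels follow from Eq.~(\ref{block}) and the Lipschitz bound on $\Phi$. Lemma 2 removes the symmetrization. $\square$

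Theorems 2 and 3 also hold on the diamond lattices of Refs.~\cite{Collet,Pei}, where decimation precedes bond moving. A level-$(n+1)$ diamond is a bundle of $m$ of our level-$n$ cells, with each bond replaced by a string of $b$ bonds. By Lemma 1, the corner coupling of a string is $\beta$ times the signed minimum of its bonds, up to an error of the form in Eq.~(\ref{block}). The signed minimum preserves the absence of atoms, the class $\cC$, and the $\pm1$ form, and it reduces the bias. The proofs then apply as written. The limit in Eq.~(\ref{scaling}) becomes the sum of $m$ variables of law $G_*$.

We turn to the Lyapunov exponent. In Refs.~\cite{Ilker,Artun}, it is the average of $\ln|dx_{n+1}/dx_n|$ along a nested sequence of cells, after a transient is discarded. Here $x_n=K_n/\overline K_n$, and we take the scale $\overline K_n$ to be the median of $|K_n|$. Since $K_{n+1}$ depends on $bm$ inputs, the derivative requires a convention. We shift all inputs together, $E_n(x,y)\to E_n(x,y)+\delta\,xy$, so that
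\begin{equation}
\frac{dx_{n+1}}{dx_n}=\frac{\overline K_n}{\overline K_{n+1}}\,\frac{\partial K_{n+1}}{\partial\delta}\Big|_{\delta=0}.
\end{equation}

\textbf{Theorem 4.} \emph{On the lattices of Sec.~I, under the hypotheses of Theorem 3 and for every $s$, $\ln|dx_{n+1}/dx_n|$ converges almost surely to}
\begin{equation}
\lambda=(d-1-y_R)\ln b .\label{lyap}
\end{equation}

\emph{Proof.} By Theorem 3, $\overline K_{n+1}/\overline K_n\to b^{y_R}$. Take $\Delta=b^{yn}$ with $0<y<y_R$. Equation (\ref{scaling}) implies Eq.~(\ref{spread}). So, except with exponentially small probability, all the $|S_a|$ and all their pairwise differences exceed $2m\Delta$, and $\eta=O(n)$.

For $|\delta|\le\Delta$, the shift $S_a\to S_a+m\delta$ then changes neither the signs nor the weakest bundle. By Lemma 1, the two functions $\delta\mapsto E_{n+1}(1,\pm1)$ lie within $O(n)$ of affine functions whose slopes differ by $\pm2m$. Both functions are convex in $\delta$, so their derivatives at 0 lie within $O(n/\Delta)$ of these slopes. By the Borel-Cantelli lemma, $|\partial K_{n+1}/\partial\delta|\to m=b^{d-1}$ almost surely. $\square$

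The mechanism is the competition between interface area and interface energy that underlies the chaos argument of Bray and Moore \cite{BrayMoore}. For $d=b=3$, Theorem 1(c) gives $1.70<\lambda<2.00$. Inserting the numerical value $y_R=0.24$ into Eq.~(\ref{lyap}) gives $\lambda=1.76\ln3=1.93$, which is the value calculated separately in Refs.~\cite{Ilker,Artun}. The pair $y_R=0.46$, $\lambda=1.69$ reported on the spinglass-ferromagnetic boundary \cite{Ilker} also satisfies Eq.~(\ref{lyap}), although that boundary is outside the scope of the theorem.

\section{Conclusion}

On the $d=3$, $b=3$ hierarchical lattice, the $\pm J$ model has a finite-temperature spin-glass phase for all spins $s$ and $0.39\le p\le0.61$. The phase is also established near $p=1/2$ on the $b=2$ lattices with $d\ge3$. At low temperature and near $p=1/2$, all spins flow to one fixed distribution, whose growth factor determines both the runaway exponent and the Lyapunov exponent.

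The temperature $1/\beta_0$ and the neighborhood of $p=1/2$ in Theorems 2(b) and 3 come from compactness arguments and are not explicit. Convergence throughout the whole spin-glass phase, the location of its boundaries, and the $\pm J$ model on the three-branch diamond lattice remain unproved. For the cubic lattice, the results hold only within the Migdal-Kadanoff approximation.

\end{document}
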